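# On the Number of Voids Needed for Meso- or Macro-scopic Quantum Coherence of a Domain Wall

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Bounds are proved for the tunneling gap of a Bloch wall of $N$ spins pinned by $k$ voids in a magnetic insulator. The sizes and positions of the voids are arbitrary, and the upper bounds allow for a static field and for dissipation. For a superposition of wall positions a fixed distance apart there is a sharp threshold at $k\simeq\kappa_c\ln N$, where $\kappa_c$ is a ratio of complete elliptic integrals. Below it, the largest possible gap is exponentially small in a power of $N$, which is determined exactly. Above it, finely tuned voids approach the largest gap that any potential can produce.

PACS Indices: 75.45.+j; 75.60.Ch; 03.65.Xp

---

A pinned domain wall has long been a candidate for showing quantum behavior in a collective coordinate [1]. The processes studied include: (i) escape from a defect [1,2], with the effects of phonons and nuclear spins [3]; (ii) tunneling of the wall's chirality, now proposed as a qubit [4]; and (iii) quantum coherence (QC), in which the wall tunnels back and forth between two positions. Gaitan [5] examined (iii) numerically for a flat, undamped wall and two voids. He concluded that stray fields and unequal voids make QC unlikely to be seen beyond the microscopic scale. This leaves open whether a better arrangement of voids would succeed. General gap inequalities [6,7] do not decide the question. They take the probability of finding the system between the two positions as an input, and that probability is what the arrangement controls.

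In this paper we optimize over all arrangements, for any number $k$ of voids, and find four results.

- (A) An explicit upper bound on the gap holds for all void positions and sizes, in a static field, and in the presence of dissipation.
- (B) For fixed $k$, the largest separation compatible with a power-law gap scales as $(\ln^2N/N)^{1/(2k+2)}$.
- (C) For fixed separation there is a sharp threshold at $k\simeq\kappa_c\ln N$, and the optimal gap is determined on both sides of it.
- (D) For every $k$, the tolerances on the field and on the void sizes shrink as $N^{-2}$ and $N^{-1}$.

The underlying fact is that a sum of $k$ void potentials can be only so flat. The rate which measures this flatness is known from the rational approximation of Markov functions [8], and our construction borrows the quadrature method of that theory. We know of no earlier bound on tunneling that is uniform over the arrangement of the defects.

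We use the model of refs. [2,5] at zero temperature. The wall has thickness $\lambda$ and Döring mass $M_D\propto N$. Lengths are measured in units of $\lambda$ and energies in units of ${\cal S}=\hbar^2/2M_D\lambda^2$. A wall at position $x$ sees the potential

$$
V(x)=-W(x)-fx,\qquad W(x)=\sum_{j=1}^k u_j\,\mathrm{sech}^2(x-x_j),\qquad u_j\ge u . \tag{1}
$$

Here $f$ is proportional to the field, and voids with the same $x_j$ count as one. The depth $u=U_0/{\cal S}$ is that of the smallest admissible void. It is proportional to $N$, since a void cannot be smaller than a lattice cell. The wall moves on an interval $J$ with Dirichlet conditions, and $J$ may be the whole line if $f=0$.

We allow the wall to be coupled to an environment. Thus $H=H_0+V$, with $H_0=-\partial_x^2+H_{env}(x)$ defined as a closed quadratic form whose spectrum on the whole line begins at zero. We require translation invariance: $H_{env}(x+y)=T_yH_{env}(x)T_y^{-1}$ for a unitary group $T_y$. This covers the isolated wall, a Caldeira–Leggett bath with its counterterm [9], and a tunneling patch attached elastically to the rest of a free wall.

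Let $\Psi$ be a ground state, $E$ its energy, and $\langle\cdot\rangle$ the expectation in $\Psi$. For real bounded Lipschitz $g(x)$, and real normalized $\varphi(x)$ vanishing outside $J$,

$$
(g\Psi,(H-E)g\Psi)=\langle g'^2\rangle, \tag{2}
$$

$$
E\le\int(\varphi'^2+V\varphi^2)\,dx . \tag{3}
$$

Eq. (2) is the usual localization identity. Eq. (3) is a binding inequality of the type in ref. [10]. To prove it, take a normalized state $\Xi$ with $H_0$-energy $\epsilon$ and form the states $\varphi(x)T_y^{-1}\Xi(x+y)$. Integrated over $y$, their squared norms give 1, and their energies give $\epsilon$ plus the right side of (3). Now let $\epsilon\to0$.

We define the tunneling gap by

$$
\Delta=\inf_g\ \langle g'^2\rangle/\mathrm{Var}\,g . \tag{4}
$$

For the isolated wall this is $E_1-E_0$. In general it is the least excitation energy of a state $(g-\langle g\rangle)\Psi$. It therefore bounds the spectral gap from above, and it stays meaningful when the bath is gapless.

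Fix $0<p<1/2$ and let $I=[-d/2,d/2]$. We say that $\Psi$ has *separation $d$* if the wall is found on each side of $I$ with probability at least $p$. The origin is chosen at the center of $I$, and $a=-E$ is the binding energy. With $\mathsf K$ the complete elliptic integral of the first kind, as a function of its modulus, put

$$
\ln R(d)=\frac{\pi}{2}\,\frac{\mathsf K(\mathrm{sech}(d/2))}{\mathsf K(\tanh(d/2))},\qquad
\kappa_c(d)=\frac1{2\ln R(d)} . \tag{5}
$$

The strip $|\mathrm{Im}\,z|<\pi/2$, slit along $I$, is conformally equivalent to an annulus whose radii have ratio $R$. One has $R\simeq8/d$ for small $d$, and $\kappa_c\simeq d/\pi^2$ for large $d$.

**(A)** *If $\Psi$ has separation $d$ and $a>0$, then*

$$
\Delta\le\frac{800\,\Gamma^{3/2}}{p\,d^2}\,e^{\,d-S_0},\qquad
\Gamma=3ad^2+9\pi^2,\qquad S_0=\frac{\pi d\sqrt B}{4(k+1)} . \tag{6}
$$

*Here $B=aR^{-2k}$ if $f=0$, and $B=\pi a\,d^{-1}\tanh(d/4)\,R^{-2k-1}$ if $f\ne0$.*

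The right side of (6) decreases with $a$ once $S_0\ge3$, so a lower bound on $a$ suffices. For $f=0$ on the whole line, eq. (3) and the Pöschl–Teller ground state of a single void give $a\ge u-\sqrt u$. In a field, the trial function $\cos(\pi x/d)$ on $I$ gives

$$
a\ge\min_IW-\pi^2/d^2 . \tag{7}
$$

This is of order $u$ whenever some void lies within a fixed distance of $I$.

Now let $\Delta_{max}$ be the supremum of $\Delta$ for the isolated wall on the whole line with $f=0$. The supremum runs over all arrangements of at most $k$ voids whose ground state has separation $d$.

**(B)** *For fixed $k\ge2$ there are positive constants $c,C,d_0,X_0$, depending only on $k$ and $p$, such that*

$$
e^{-CX}\le\Delta_{max}\le Cu^{3/2}e^{-cX},\qquad X=\sqrt u\,d^{\,k+1}, \tag{8}
$$

*whenever $d\le d_0$ and $X\ge X_0$.*

Since $\Delta_{max}$ cannot increase with $d$, eq. (8) has the following consequence. For any fixed $m>0$, the largest separation with $\Delta_{max}\ge u^{-m}$ is of order $(\ln^2u/u)^{1/(2k+2)}$.

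**(C)** *Fix $d$ and $\kappa>0$, put $k=\lfloor\kappa\ln u\rfloor$, and let $u\to\infty$. Then*

$$
\Delta_{max}=\exp\!\left[-u^{(1-\kappa/\kappa_c)/2+o(1)}\right]\qquad(\kappa<\kappa_c), \tag{9}
$$

$$
\Delta_{max}\to\Delta_\infty\equiv\frac4{d^2}\,\mathrm{arcosh}^2\frac1{\sqrt{2p}}\qquad(\kappa>\kappa_c). \tag{10}
$$

*No potential, with or without an environment, gives separation $d$ and $\Delta>\Delta_\infty$.*

We first prove (A). The function $G(z)=W(z)-a+fz$ equals $E-V$ on the real axis and is analytic in the strip $|\mathrm{Im}\,z|<\pi/2$. Its poles lie on the edges, at $x_j\pm i\pi/2$, and along the edges

$$
G(x\pm i\pi/2)=-\sum_ju_j\,\mathrm{csch}^2(x-x_j)-a+fx\pm i\pi f/2 . \tag{11}
$$

For any real $a$, $G$ has at most $n$ zeros in the strip, counted with multiplicity. Here $n=2k$ if $f=0$ and $n=2k+1$ otherwise. For $f=0$ this holds because $G$ is a rational function of degree at most $2k$ in $\tanh z$, which is one-to-one on the strip.

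For $f\neq0$, apply the argument principle to $G/(fz-a)$ on a long rectangle, indented inward at the poles. On the vertical sides the ratio tends to 1. Along each horizontal edge, $G$ and $fz-a$ lie in the same open half plane, and $\mathrm{Re}\,G\to-\infty$ on both sides of every pole. So the only winding comes from the $2k$ indentations, each of which contributes $2\pi$. Adding the one zero of $fz-a$ gives $2k+1$.

Let ${\cal B}(z)$ be the product, over the zeros $\zeta$ of $G$, of the factors

$$
\frac{\sinh\frac12(z-\zeta)}{\cosh\frac12(z-\bar\zeta)} .
$$

Each factor has modulus 1 on the edges and in the limit $\mathrm{Re}\,z\to\pm\infty$. For real $x$ its modulus is at least $|\tanh\frac12(x-\mathrm{Re}\,\zeta)|$.

If $f=0$, eq. (11) and the positivity of the $u_j$ give $|G|\ge a$ on the edges. Also $G\to-a$ at the ends of the strip. The maximum principle for ${\cal B}/G$ then gives $|G|\ge a|{\cal B}|$ throughout.

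If $f\ne0$, eq. (11) and the Schwarz inequality give

$$
a\le(a-fx)_++|fx|\le2|zG(z)|/\pi
$$

on the edges. In this case we apply the maximum principle to ${\cal B}(z)\tanh(z/2)/(zG(z))$, and use $\tanh(x/2)/x\ge2\tanh(d/4)/d$ on $I$.

In both cases there are real numbers $\xi_1,\dots,\xi_n$ such that

$$
|G(x)|\ge BR^{\,n}\prod_{i=1}^n\left|\tanh\tfrac12(x-\xi_i)\right|\qquad(x\in I). \tag{12}
$$

We average (12) with the Green equilibrium measure of $I$ in the strip. Under the map $\tanh(z/2)$ this is the classical equilibrium measure of a segment in the unit disc [11]. Its probability density is $\omega(x)\propto(\cosh d-\cosh2x)^{-1/2}$, and for all real $\xi$

$$
\int_I\omega(x)\ln\left|\coth\tfrac12(x-\xi)\right|dx\le\ln R .
$$

Hence $\int\omega\ln|G|\ge\ln B$.

Let $\omega_0$ be the arcsine density on $I$. Since $\ln(y^{-1}\sinh y)$ is convex, $\omega/\omega_0$ decreases with $|x|$, whereas $\omega$ increases with $|x|$. Therefore

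$$
\int\omega\ln\omega\le\int\omega_0\ln\omega\le\int\omega_0\ln\omega_0=-\ln(\pi d/4).
$$

Jensen's inequality now bounds the WKB integral for every arrangement of voids:

$$
\int_I\sqrt{|V-E|}\,dx\ \ge\ \exp\int\omega\ln\frac{\sqrt{|G|}}{\omega}\ \ge\ \frac{\pi d}{4}\sqrt B . \tag{13}
$$

Next we show that little of (13) comes from the classically allowed region. Eq. (3), with a cosine on the downhill half of $I$, gives $|f|d/2\le2a+8\pi^2/d^2$. Since $|W'|\le2W$, eq. (7) gives $W\le e^{2d}(a+\pi^2/d^2)$ on $I$. It follows that

$$
-\Gamma/d^2\le G\le e^{2d}\,\Gamma/d^2\qquad\text{on }I. \tag{14}
$$

By the zero count, $G$ takes each real value at most $2k+1$ times. Each set $\{G>\text{const}\}$ or $\{G<\text{const}\}$ thus has at most $k+1$ components in $I$.

On a component of $\{G>d^{-2}\}$, let $y$ solve $y''=-Gy$ and vanish at the left end. Following the phase method of ref. [12], put $\tan\theta=\sqrt G\,y/y'$, so that

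$$
\theta'=\sqrt G+\frac{G'}{4G}\sin2\theta .
$$

An interior zero of $y$ would put the lowest Dirichlet level of the component below $E$, contrary to (3). So $\theta$ increases by at most $\pi$, and $\int\sqrt G\le\pi+\frac14\int|G'|/G$ on the component.

Summed over components, the variation of $\ln G$ is at most $(2k+1)\ln(e^{2d}\Gamma)$, by (14) and the count of values. The region $0\le G\le d^{-2}$ contributes at most 1 to $\int\sqrt G$. The whole allowed region therefore contributes at most $(k+1)\Lambda$ to (13), where

$$
\Lambda=\tfrac12+\pi+d+\tfrac12\ln\Gamma .
$$

Let $S$ be the largest value of $\int\sqrt{V-E}\,dx$ over a component of $\{V>E\}$ in $I$, with $S=0$ if there is none. We have shown that $S\ge S_0-\Lambda$.

The last step is an estimate of Agmon type [13]. Suppose $S\ge4$, and let $s(x)\in[0,S]$ be the running integral of $\sqrt{V-E}$ across that barrier. Eq. (2) and $H_0\ge0$ give $\langle g^2(V-E)\rangle\le\langle g'^2\rangle$. Take

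$$
g=\sinh\min(s,\ S-s,\ S/2-1)
$$

in the barrier, and $g=0$ elsewhere. In the band $|s-S/2|\le1$ we have $g'=0$. In the rest of the barrier $g'^2-g^2(V-E)=V-E$. By (14),

$$
\sinh^2(S/2-1)\,\big\langle(V-E)\,\mathbf 1_{band}\big\rangle\le\Gamma/d^2 .
$$

Now insert in (4) the function equal to $s-S/2$ in the band, to $-1$ on its left, and to $+1$ on its right. Its variance is at least $2p$, so

$$
\Delta\le\frac{\Gamma}{2pd^2\sinh^2(S/2-1)}\le\frac{20\,\Gamma}{pd^2}\,e^{-S}.
$$

If $S<4$ the final bound still holds, because a linear ramp across $I$ gives $\Delta\le2/pd^2$. Since $20e^{\pi+1/2}<800$, this proves (A).

The upper bounds in (8) and (9) follow on setting $a=u-\sqrt u$. For (8) we use $R\le C/d$ for $d\le1$, and for (9) we use $R^{-k}=u^{-\kappa/2\kappa_c+o(1)}$. By (7), the upper bound in (9) also holds with an environment and in any field, provided a void lies within a fixed distance of $I$.

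The inequality $\Delta\le\Delta_\infty$ is the one-dimensional form of a bound of Friedman and Tillich [7]. It has a short direct proof. Put $\beta=\sqrt\Delta$, and let $g=\sinh\beta(x-b)$ on $I$, continued by constants outside. Choose $b\in I$ so that $\langle g\rangle=0$. Since $g'^2=\beta^2(1+g^2)$ on $I$, eq. (4) gives

$$
\langle g^2\mathbf 1_{x\notin I}\rangle\le\langle\mathbf 1_I\rangle\le1-2p .
$$

By convexity the left side is at least $2p\sinh^2(\beta d/2)$, which gives $\Delta\le\Delta_\infty$.

We turn to the lower bounds, for which the voids must be placed well. The idea is to replace a nearly uniform distribution of pinning strength by a Gauss quadrature rule. Put $t=\tanh x$ and $s=\tanh y$, so that

$$
\mathrm{sech}^2(x-y)\,dy=\frac{(1-t^2)\,ds}{(1-ts)^2}.
$$

Let $\rho$ be an even density with values in $[\frac12,\frac32]$. Let $t_1,\dots,t_{2k}$ be points of $(-1,1)$, symmetric about zero, at least two of which vanish. Put $\Omega(s)=\prod_i(1-t_is)$.

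The $k$-point Gauss rule for the weight $\rho/\Omega$ on $[-1,1]$ provides symmetric nodes $s_j$ and weights $w_j>0$ with the following property. The functional

$$
{\cal E}[F]=\int_{-1}^1F\rho\,ds-\sum_jw_jF(s_j)
$$

vanishes on $P/\Omega$ for every polynomial $P$ of degree at most $2k-1$. In particular $\sum w_j=\int\rho\,ds\le3$.

Place voids at $\tanh x_j=s_j$, with depths $u_j=Aw_j/(1-s_j^2)\ge Aw_j$. Their potential is

$$
V=-A\,(\mathrm{sech}^2*\rho)(x)+A(1-t^2)\,\eta'(t),\qquad
\eta(t)={\cal E}\!\left[\frac t{1-ts}\right], \tag{15}
$$

where the convolution is in $y$. For any $\sigma_1,\dots,\sigma_{2k}\in[-1,1]$, define

$$
\Phi(t)=\prod_i\frac{t-t_i}{1-\sigma_it},\qquad \Theta(s)=\prod_i\frac{s-\sigma_i}{1-t_is}.
$$

Because $\Phi(t)\Theta(1/t)=1$, the function $(1-\Phi(t)\Theta(s))/(1-ts)$ has the form $P(s)/\Omega(s)$ with $\deg P\le2k-1$. Hence

$$
\eta(t)=t\,\Phi(t)\;{\cal E}\!\left[\frac{\Theta(s)}{1-ts}\right]. \tag{16}
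$$

Taking the $\sigma_i$ to be the nodes, each counted twice, we obtain

$$
\eta(t)=\frac{t\prod_i(t-t_i)}{\prod_j(1-ts_j)^2}\int_{-1}^1\frac{\prod_j(s-s_j)^2}{\Omega(s)(1-ts)}\,\rho\,ds . \tag{17}
$$

For $t>\max t_i$ this is positive. Its logarithmic derivative consists of $2k+1$ terms exceeding $1/(1+t)$ and $2k+1$ terms no smaller than $-1/(1+t)$. Since $\eta$ is odd,

$$
\eta'(t)>0\qquad\text{for }|t|>\max t_i . \tag{18}
$$

Thus, outside the region spanned by the $t_i$, the quadrature error can only raise the potential.

We also need an elementary lower bound for double wells. Let $Q$ be even and continuous on $[-\ell_2,\ell_2]$, with its minimum $Q_*$ attained only in $\ell_1<|x|<\ell_2$. Let $\tilde Q$ be even, bounded and continuous on the line. Suppose that $|\tilde Q-Q|\le\delta$ on $[-\ell_2,\ell_2]$, and that $\tilde Q\ge Q_*+c$ outside. If $\delta$ is small and $h$ is large, depending only on $Q$, $c$ and $p$, then the ground state of $-\partial_x^2+h\tilde Q$ has separation $2\ell_1$, and

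$$
\Delta\ge e^{-C\sqrt h}. \tag{19}
$$

Indeed, even and odd trial functions concentrated at the minima give $E_0,E_1\le h(Q_*+3\delta)$. The potential is at least $h(Q_*-\delta)$ everywhere. Off the two intervals $\ell_1<|x|<\ell_2$ it exceeds $hQ_*$ by a fixed multiple of $h$. So both eigenfunctions have probability $\frac12-O(\delta)$ in each interval.

On $[0,\ell_2]$, Gronwall's inequality gives $|\psi_0|\le\psi_0(0)e^{C\sqrt h}$ and $|\psi_1|\le\psi_1'(0)e^{C\sqrt h}$. Hence $\psi_0(0)$ and $\psi_1'(0)$ are at least $e^{-C\sqrt h}$, with a new $C$. Eq. (19) follows from the Wronskian relation $\Delta\int_0^\infty\psi_0\psi_1\,dx=\psi_0(0)\psi_1'(0)$.

To finish (B), take $\rho=1$, two of the $t_i$ equal to $\pm d$, and the others zero. As $d\to0$ the rule tends to the Gauss–Legendre rule, so $A=u/\min w_j$ is of order $u$. With $x=d\xi$, eqs. (15) and (17) give

$$
V+2A=Ad^{2k}\left[\gamma_k\,\xi^{2k-2}\big((2k+1)\xi^2-(2k-1)\big)+o(1)\right]
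$$

uniformly for $|\xi|\le2$, with a constant $\gamma_k>0$. The polynomial has negative minima at

$$
\xi^2=\frac{(2k-1)(2k-2)}{2k(2k+1)},
$$

which lies between $\frac14$ and 1. For $|\xi|>2$ we have $V+2A\ge0$ by (18). Applying (19) in the variable $\xi$, with $\ell_1=\frac12$, $\ell_2=2$ and $h=Ad^{2k+2}$, proves (B).

For $k=2$ the limiting nodes are $\tanh x_j=\pm1/\sqrt3$. The voids are then $1.317\lambda$ apart, which is where the central barrier disappears in Table 1 of ref. [5].

To finish (C), fix $D>d$ and put $\tau=\tanh(D/2)$. Constants may now depend on $D$.

We use Zolotarev's theorem for two disjoint real intervals, in the form given in ref. [14]. For each $m$ there is a rational function of degree $m$, with its zeros in the first interval and its poles in the second, such that its maximum modulus on the first is at most $4R^{-m}$ times its minimum modulus on the second. Here $R$ is the ratio of radii of the annulus conformally equivalent to the complement of the two intervals. The statement is invariant under Möbius maps.

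For $[-\tau,\tau]$ and $\{t\in\mathbb R:|t|\ge1\}\cup\{\infty\}$, the map $t=\tanh z$ shows that the ratio is $R(D)$. Take $m=k-1$, with zeros $t_i$ and poles $1/\sigma_i$. Adjoin their negatives, and complete both lists $t_i$ and $\sigma_i$ with two entries equal to zero. Then

$$
\max_{|t|\le\tau}|\Phi|\ \max_{|s|\le1}|\Theta|\le16\,R(D)^{2-2k}. \tag{20}
$$

Suppose a rational function $r$ of degree at most $2k$ has its poles at a fixed distance from a fixed interval. Then $\max|r'|\le Ck^3\max|r|$ on that interval. To see this, apply Markov's polynomial inequality to the numerator on subintervals of length $c/k$, where the denominator varies by a bounded factor. We use this estimate twice.

First, applied to $\Phi$ in (16) and combined with (20), it gives $|\eta'(t)|\le Ck^3R(D)^{-2k}$ for $|t|\le\tau$.

Second, let $L_j$ be the Lagrange polynomial of the node $s_j$, and put $r=L_j^2\,\Omega(s_j)/\Omega$. Then $r\ge0$, $r(s_j)=1$, and $w_j=\int r\rho\,ds$. The derivative estimate gives $w_j\ge c/k^3$.

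We may therefore take $A=uk^3/c$, which makes every depth at least $u$. Write $\rho=1+\rho_1/A$ and use (15) and (18). For any even $\rho_1$ with $|\rho_1|\le A/2$, there are $k=\lfloor\kappa\ln u\rfloor$ voids whose potential satisfies

$$
V+2A=-\mathrm{sech}^2*\rho_1+\mathrm{err},\qquad
\begin{cases}|\mathrm{err}|\le u^{1-\kappa/\kappa_c(D)+o(1)},&|x|\le D/2,\\ \mathrm{err}\ge0,&|x|>D/2 .\end{cases} \tag{21}
$$

The Fourier transform of $\mathrm{sech}^2$ has no real zeros. So every even continuous function of compact support is a uniform limit of functions $-\mathrm{sech}^2*\rho_1$, with $\rho_1$ even, bounded, and of smooth compactly supported Fourier transform.

Suppose $\kappa<\kappa_c(d)$. Choose such a function $Q$ whose global minimum is attained only in $d/2<|x|<D/2$. Realize $hQ$ by (21), with $h=u^\vartheta$ and $1-\kappa/\kappa_c(D)<\vartheta<1$. Then $\mathrm{err}=o(h)$ on $|x|\le D/2$, and (19) gives $\Delta_{max}\ge\exp(-Cu^{\vartheta/2})$. Letting $D\downarrow d$ and $\vartheta\downarrow1-\kappa/\kappa_c(d)$ proves (9).

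Suppose $\kappa>\kappa_c(d)$, and choose $D$ with $\kappa>\kappa_c(D)$. The error in (21) then tends to zero on $|x|\le D/2$. We first find a nearly optimal potential. Take $0<\beta<\sqrt{\Delta_\infty}$ and put

$$
\nu=\frac1{\beta\sinh(\beta d/2)\cosh(\beta d/2)} .
$$

Let $\psi$ be an even $C^2$ function on $I_\epsilon=[-d/2-\epsilon,\,d/2+\epsilon]$, where $\epsilon<(D-d)/2$ is small, with these properties:

- On $I$, $\psi=\mathrm{sech}\,\beta x$.
- On each added segment, $\int\psi^2=\nu$.
- On the inner half of each segment, $\psi\ge\frac12\mathrm{sech}(\beta d/2)$.
- On the outer half, $\psi$ is a positive multiple of $\sin[\pi(d/2+\epsilon-|x|)/\epsilon]$.

Then $\psi$ is the Dirichlet ground state of the continuous potential $v=\psi''/\psi$. The probability on each side of $I$ is $1/(2\cosh^2(\beta d/2))$, which exceeds $p$.

Write the first excited state as $g\psi$, with $g$ odd. On $I$ the function $F=\sinh\beta x$ solves $(\psi^2F')'=-\beta^2\psi^2F$. Integration by parts gives

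$$
\int_0^{d/2}(g'^2-\beta^2g^2)\psi^2\,dx-\beta^2\nu\,g(d/2)^2=\int_0^{d/2}\psi^2F^2\left[(g/F)'\right]^2dx\ge0 .
$$

On the added segment, the Schwarz inequality gives

$$
\int[g-g(d/2)]^2\psi^2\le\left[\int\psi^2(x)\int_{d/2}^x\psi^{-2}\right]\int g'^2\psi^2\le C\epsilon\int g'^2\psi^2 .
$$

Together these show that the gap of $v$ is at least $\beta^2(1-O(\sqrt\epsilon))$.

Extend $v$ to the line by raising it linearly, over a unit distance, to a constant value $Y$. As $Y\to\infty$, the two lowest levels converge to the Dirichlet levels, by monotone convergence of forms. Fix $Y$ large, and approximate the extended potential, less $Y$, by (21).

Up to an additive constant and an arbitrarily small error, the void potential lies above the extended potential everywhere and equals $v$ on $I_\epsilon$. By the min-max principle, its two lowest levels are arbitrarily close to the Dirichlet levels. The trial state $\psi$ has nearly the ground-state energy, and the gap stays open, so the ground state is close to $\psi$ in norm. It therefore has separation $d$. Letting $\epsilon\to0$ and $\beta\to\sqrt{\Delta_\infty}$ proves (10), and completes (C).

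We now return to stray fields and asymmetry. Both can be treated at once, for any number of voids.

**(D)** *Add $-\epsilon F(x)$ to $H$, with $F$ bounded and Lipschitz on $J$. The values of $\epsilon$ for which a ground state has $\mathrm{Var}\,F\ge v_0>0$ lie in a set of measure at most*

$$
\frac{(\sup F-\inf F)\,\sup F'^2}{2v_0^2}. \tag{22}
$$

This is an integrated form of the moment inequality of ref. [15]. Put $\ell=\sup|F'|$. At coupling $\epsilon+\delta$, use the trial state

$$
\left[1+\delta\,\ell^{-2}\,(\mathrm{Var}\,F)\,(F-\langle F\rangle)\right]\Psi .
$$

By (2), for either sign of $\delta$,

$$
E(\epsilon+\delta)\le E(\epsilon)-\delta\langle F\rangle-\delta^2(\mathrm{Var}\,F)^2/\ell^2+O(\delta^3).
$$

The function $E(\epsilon)$ is concave, and hence twice differentiable almost everywhere. So $-E''\ge2v_0^2/\ell^2$ at almost every $\epsilon$ in question. The total change in the slope of $E$ is at most $\sup F-\inf F$, and (22) follows.

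For a field, take $F=x$. Separation $d$ implies $\mathrm{Var}\,x\ge pd^2/2$, so the admissible values of $f$ have measure at most $2|J|/p^2d^4$. Since $f$ is proportional to $N^2$ times the field, the field window is $O(N^{-2})$.

For the size of a void, take $F=\mathrm{sech}^2(x-x_j)$. If this void distinguishes the two wall positions, in the sense that $\mathrm{Var}\,F\ge v_0$, then $u_j$ is confined to a set of measure at most $8/(27v_0^2)$. As $u_j\ge u$, the relative tolerance is $O(1/N)$.

Table 1 evaluates our formulas for the macroscopic walls of ref. [5]. These have $\lambda=1000$ Å, $U_0=0.1$ eV and $M_D=5.6\times10^{-28}N$ gm, so that ${\cal S}\approx(0.072/N)$ K and $u\approx1.6\times10^4N$. We take $d=1$ and $p=0.45$, for which $\ln R\approx2.10$.

At $N=10^4$ and in zero field, eq. (6) puts the gap below $10^{-9}$ K for every pair of voids at least this deep, with or without dissipation. The stray-field bias estimated in ref. [5] is $10^{-7}$ K. By contrast, the limit ${\cal S}\Delta_\infty$ exceeds that bias up to $N\approx5\times10^4$. So at $N=10^4$ this criterion rules out two voids, but not every pinning potential. The column $\kappa_c\ln u$ is only the leading asymptotic term, and we do not claim that five voids suffice at that size.

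We have determined how far the pessimistic conclusion of ref. [5] extends. For any fixed number of voids, and for up to $(\kappa_c-\epsilon)\ln N$ of them, the gap at fixed separation is exponentially small in a power of $N$. This needs no assumption about fabrication errors, and it holds with dissipation and with the elastic coupling of a tunneling patch to the rest of the wall. With $(\kappa_c+\epsilon)\ln N$ voids the exponential suppression can be removed for the isolated wall, and the physical gap approaches ${\cal S}\Delta_\infty\propto1/N$. What remains are this $1/N$ scale and the tolerances in (D).

These statements are made within the collective-coordinate model (1). They do not cover voids acting on different parts of a bent wall, a lattice-periodic pinning potential, or environments that break translation invariance, such as frozen nuclear spins [3]. Nor do they restrict the tunneling of the chirality [4] or escape from a single defect [1,2].

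**Table 1.** Wall size $N$; void depth $u$; exponent $S_0$ of eq. (6) for two voids in zero field; leading term of the threshold number of voids; largest gap for any potential; and the stray-field bias $\bar\epsilon$ of ref. [5]. Here $d=1$ and $p=0.45$.

| $N$ | $u$ | $S_0$ | $\kappa_c\ln u$ | ${\cal S}\Delta_\infty$ (K) | $\bar\epsilon$ (K) |
|---|---|---|---|---|---|
| $10^4$ | $1.6\times10^{8}$ | 50 | 4.5 | $3\times10^{-6}$ | $10^{-7}$ |
| $10^5$ | $1.6\times10^{9}$ | 160 | 5.0 | $3\times10^{-7}$ | $10^{-6}$ |
| $10^6$ | $1.6\times10^{10}$ | 500 | 5.6 | $3\times10^{-8}$ | $10^{-5}$ |
| $10^7$ | $1.6\times10^{11}$ | 1600 | 6.1 | $3\times10^{-9}$ | $10^{-4}$ |
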